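\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\hf}{\tfrac12}
\newcommand{\hd}{\tfrac{\delta}{2}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Umemura Polynomials for the Elliptic Painlev\'e Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An elliptic analogue of the Umemura polynomials, with four discrete indices and four continuous variables, is constructed as a determinant of products of theta functions. It is proved to solve the full system of bilinear equations of the elliptic Painlev\'e equation of type $E_8^{(1)}$. The Kajiwara--Masuda formula for P$_{\rm III}$ is recovered by degeneration, and so is Masuda's determinant for P$_{\rm VI}$.
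\end{abstract}

\section{Introduction}

Special solutions of the Painlev\'e equations come mainly from two sources. Hypergeometric solutions live on the reflection hyperplanes of the affine Weyl group. Rational and algebraic solutions arise from fixed points of its symmetries, and their $\tau$-functions give the polynomials of Yablonskii--Vorob'ev, Okamoto and Umemura. These polynomials are defined by recurrences of Toda type, and a determinant formula explains why the division at each step is exact. Such formulas, in terms of Schur functions of staircase shape, were found for P$_{\rm II}$ by Kajiwara and Ohta \cite{KO}, for P$_{\rm V}$ by Noumi and Yamada \cite{NY}, and for P$_{\rm III}$ by Kajiwara and Masuda \cite{KM}; see also \cite{CLL}. The paper \cite{KM} ends by asking for the corresponding polynomials for P$_{\rm VI}$ and for the discrete Painlev\'e equations.

Since then the formula has been carried up a good part of Sakai's table \cite{Sakai}. Universal characters attached to two staircases appear for P$_{\rm V}$ \cite{MOK} and for P$_{\rm VI}$ \cite{Masuda}, and the latter degenerate to the determinants of \cite{KM}. For P$_{\rm VI}$ there are also expansions over subsets \cite{NOOU,KT}. Among the discrete equations, determinant formulas are known for instance for $q$-P$_{\rm III}$ \cite{Kaj}, its $D_7$ form \cite{TsD7}, $q$-P$_{\rm VI}$ \cite{TM}, and the $q$-equation of type $E_6^{(1)}$ \cite{TsE6}. At the top of the table stands the elliptic Painlev\'e equation. Its solutions by elliptic hypergeometric series and integrals are well understood \cite{KMNOY1,Rains,Noumi}, but to our knowledge no solutions of Umemura type have been given for it.

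In this paper we construct them. We give a determinant formula for the $\tau$-function at every point of the $E_8$ lattice and prove all of its bilinear equations. Besides the nome and the step, the determinants depend on four indices and four variables, against one index and two variables in \cite{KM}, and two indices and three variables in \cite{Masuda}. We then derive the main theorem of \cite{KM} as a limit.

\section{A determinant expression of the elliptic Umemura polynomials}

We first recall the result to be generalized. Up to a change of variables and a power of $x$, the Umemura polynomials for P$_{\rm III}$ are the functions $S_N(x,n)$ defined by $S_{-1}=S_0=1$ and
\begin{equation}
S_{N+1}S_{N-1}=(x+n)S_N^2-S_NS_N'-x\bigl(S_NS_N''-S_N'^{\,2}\bigr),\qquad '=d/dx. \label{Toda3}
\end{equation}
Theorem 1 of \cite{KM} states that, with $c_N=(2N-1)!!\cdots3!!\,1!!$,
\begin{equation}
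S_N=c_N\det\bigl(p_{2k-1-l}\bigr)_{1\le k\le N,\ 0\le l<N},\qquad
\sum_{k\in\Z}p_k\lambda^k=(1+\lambda)^ne^{x\lambda}. \label{KMdet}
\end{equation}

We now fix the elliptic notation. Let $q=e^{2\ii\eta}$ with ${\rm Im}\,\eta>0$, and put $\omega=\pi/2$ and $\Omega=\Z\pi+\Z\eta$. Let $\theta_1,\dots,\theta_4$ be Jacobi's theta functions of nome $q$ \cite[Ch.~21]{WW}, all multiplied by one constant so that $\theta_2(0)\theta_3(0)=1$. A double sign in an argument denotes a product, as in $f(y\pm z)=f(y+z)f(y-z)$. With $\mu(z)=e^{-\ii(z+\eta/2)}$ we have
\begin{equation}
(\theta_1,\theta_2,\theta_3,\theta_4)(z+\eta)=\mu(z)\,(\ii\theta_4,\theta_3,\theta_2,\ii\theta_1)(z). \label{shift}
\end{equation}
Put
\[
[z]=\theta_1(z)\theta_4(z),\qquad \{z\}=[z+\omega]=\theta_2(z)\theta_3(z).
\]
The function $[z]$ is the odd theta function with zero set $\Omega$. The addition formulas give
\begin{equation}
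\br{y,z}:=[y]\{z\}-\{y\}[z]=\theta_1(y-z)\theta_4(y+z),\qquad
[y\pm z]=[y]^2\{z\}^2-\{y\}^2[z]^2. \label{add}
\end{equation}
Let $\Theta$ be the space of entire functions with $F(z+\pi)=F(z)$ and $F(z+\eta)=\mu(z)^4F(z)$. It has the basis $[z]^2,\{z\}^2$, and it contains $\theta_2(2z)$ and $\theta_3(2z)$. By (\ref{add}), every $F\in\Theta$ satisfies
\begin{equation}
[z_2\pm z_3]F(z_1)+[z_3\pm z_1]F(z_2)+[z_1\pm z_2]F(z_3)=0. \label{three}
\end{equation}
We fix a step $\delta$ with ${\rm Im}\,\delta>0$ and $\Z\delta\cap\Omega=\{0\}$. Then $\theta_3$ and $\theta_4$ have no zeros on $\Z\omega+\Z\hd$.

Let $P\subset\C^8$ be the $E_8$ lattice, consisting of the vectors of $\Z^8\cup(\Z+\hf)^8$ with even coordinate sum, and let $(\cdot|\cdot)$ be the standard bilinear form. If $a\in\hf P$ is a unit vector, the unit vectors in $a+P$ form a set $\{\pm a_1,\dots,\pm a_8\}$ with $a_1,\dots,a_8$ orthonormal. Such a set is called a \emph{frame}, and there are $135$ of them \cite[\S1]{Noumi}. The bilinear form of the elliptic Painlev\'e equation \cite{ORG,KMNOY2,Noumi} is the system
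\begin{equation}
[(b\pm c|X)]\,\tau(X\pm\delta a)+[(c\pm a|X)]\,\tau(X\pm\delta b)+[(a\pm b|X)]\,\tau(X\pm\delta c)=0. \label{ORG}
\end{equation}
Here $\tau$ is defined on a set $D$ with $D+\delta P=D$, the vectors $a,b,c$ are any three orthogonal members of a frame, and $X+\delta a\in D$. This gives $135\binom83=7560$ equations. We call $X$ the \emph{centre} and the points $X\pm\delta a,\dots$ the \emph{vertices}. The dependent variables of the nonlinear equation are ratios $\tau(X\pm\delta a)/\tau(X\pm\delta b)$.

Write $X=(u,\ell)\in\C^4\times\C^4$, and let $e_1,\dots,e_4$ be the standard basis of $\C^4$. Put
\begin{gather*}
\ell^0=(\omega_1,\omega_2,\omega_3,\omega_4)=(0,0,\omega,\omega),\\
M=\{m\in(\hf\Z)^4:\ m_1-m_2\notin\Z,\ m_1-m_3\in\Z,\ m_2-m_4\in\Z\},\\
D=\{(u,\ell^0+\delta m):\ u\in\C^4,\ m\in M\}.
\end{gather*}
Then $D+\delta P=D$. The part of $D$ with a given $m$ is called the \emph{layer} $m$.

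To $m\in M$ we attach four staircases of \emph{nodes}
\[
y=\omega_i+j\hd,\qquad i=1,\dots,4,\quad j=2|m_i|-1,\ 2|m_i|-3,\ \dots,\quad j>0.
\]
They form a set $Y_m=\{y_1,\dots,y_N\}$. The mirror image of a node is $\bar y=\omega_i-j\hd$. Let $\varepsilon_1=\varepsilon_2={\rm sgn}(m_1m_2)$ and $\varepsilon_3=\varepsilon_4={\rm sgn}(m_3m_4)$, with ${\rm sgn}\,0=1$. Define
\begin{gather}
A(z)=\prod_{k=1}^4\theta_4(u_k+z),\qquad B(z)=\prod_{k=1}^4\theta_1(u_k+z), \label{AB}\\
A_y=\prod_{r=0}^{j-1}A\bigl(\bar y+(r+\hf)\delta\bigr),\qquad
B_y=(-\varepsilon_i)^j\prod_{r=0}^{j-1}B\bigl(\bar y+(r+\hf)\delta\bigr). \label{weights}
\end{gather}
The \emph{elliptic Umemura polynomials} are
\begin{equation}
U_m(u)=\frac{\det\Bigl(A_{y_k}\{y_k\}^{N-1-l}[y_k]^l-B_{y_k}\{\bar y_k\}^{N-1-l}[\bar y_k]^l\Bigr)_{1\le k\le N,\ 0\le l<N}}{\prod_{k<k'}\br{y_{k'},y_k}}, \label{U}
\end{equation}
with $U_m=1$ if there are no nodes. For example, $U_{(1,1/2,0,1/2)}=\prod_k\theta_4(u_k)+\prod_k\theta_1(u_k)$.

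For $I\subset Y_m$ put $y^I=\bar y$ if $y\in I$, and $y^I=y$ otherwise. Vandermonde's formula gives
\begin{equation}
U_m=\sum_{I\subset Y_m}d_I,\qquad
d_I=\prod_{y\notin I}A_y\prod_{y\in I}(-B_y)\prod_{k<k'}\frac{\br{y_{k'}^I,y_k^I}}{\br{y_{k'},y_k}}, \label{sum}
\end{equation}
an expansion of the kind found for P$_{\rm VI}$ in \cite{NOOU,KT}. At $u=(0,\hd,\omega,\omega+\hd)$ every $B_y$ vanishes and no $A_y$ does. Hence $U_m\not\equiv0$.

The normalizing factors are
\begin{gather*}
h_k=\theta_3(k\hd)\theta_4(k\hd),\qquad
C_m=h_0^{|m_1|+\dots+|m_4|-1}\prod_{i=1}^4\prod_{k=1}^{2|m_i|}h_k^{2|m_i|-k},\\
g(z)=\prod_{j\ge0,\ k\ge1}\bigl(1-q^{2j+1}e^{2\ii(k\delta+z)}\bigr)^k\bigl(1-q^{2j+1}e^{2\ii(k\delta-z)}\bigr)^k,\\
G(u,\ell)=\prod_{1\le i<k\le4}g(u_i\pm u_k)\,g(\ell_i\pm\ell_k).
\end{gather*}
The function $g$ is entire and even, and it has no zeros on $\Z\omega+\Z\hd$.

\begin{thm}\label{main}
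The function
\begin{equation}
\tau(u,\ell)=G(u,\ell)\,\frac{U_m(u)}{C_m},\qquad \ell=\ell^0+\delta m,\quad m\in M, \label{tau}
\end{equation}
satisfies all the bilinear equations (\ref{ORG}) on $D$. Moreover, for $i=1,\dots,4$ and $J=2|m_i|$, we have the recurrence of Toda type
\begin{equation}
\begin{split}
[u_3\pm u_4]\,\frac{\prod_{k\ne i}\theta_4(\ell_i\pm\ell_k)}{h_{J-1}h_J^2h_{J+1}}\,U_{m+e_i}U_{m-e_i}
&=[\ell_i\pm u_4]\prod_{k\ne3}\theta_4(u_3\pm u_k)\;U_m(u\pm\delta e_3)\\
&\quad-[\ell_i\pm u_3]\prod_{k\ne4}\theta_4(u_4\pm u_k)\;U_m(u\pm\delta e_4).
\end{split}\label{Toda}
\end{equation}
\end{thm}

As for P$_{\rm III}$, the formula shows that the recurrence produces polynomials.

\begin{cor}
For each $k$, the function $U_m$ is a homogeneous polynomial of degree $(m|m)-\hf$ in $\theta_1(u_k),\dots,\theta_4(u_k)$. It is symmetric in $u_1,\dots,u_4$.
\end{cor}
\begin{proof}
In (\ref{weights}), pair the factors that are symmetric about $\omega_i$. For any constant $c$, both $\theta_4(z\pm c)$ and $\theta_1(z\pm c)$ are linear combinations of $\theta_1(z)^2$ and $\theta_4(z)^2$. Taking $z=u_k+\omega_i$, we see that $A_y$ and $B_y$ have degree $j$. The sum of $j$ over the $i$-th staircase is $m_i^2$ if $m_i\in\Z$, and $m_i^2-\frac14$ otherwise. The symmetry is clear from (\ref{AB}).
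\end{proof}

\section{Proof of the theorem}

We prove the equations of one frame directly, together with a few equations near the lowest layers. These determine $\tau$ from finitely many values. We then show that the same values belong to some solution of the whole system, which must therefore be $\tau$.

We begin by removing the factor $G$. Let $R\subset P$ be the root system $D_4\oplus D_4$, formed by the vectors $(\pm e_i\pm e_k,0)$ and $(0,\pm e_i\pm e_k)$ with $i\neq k$. Put
\[
T(u,\ell^0+\delta m)=\frac{U_m(u)}{C_m},\qquad
w_a(X)=\prod_{\beta\in R,\ (\beta|a)=1}\theta_4\bigl((\beta|X)\bigr).
\]
Fix a frame and $\beta\in R$. Either $(\beta|a)=\pm\hf$ for all $a$ in the frame, or $(\beta|a)\in\{0,\pm1\}$ for all of them. The sum $\sum_{\beta\in R}(\beta|a)^2$ is the same for all unit vectors, so the number of factors in $w_a$ is constant on the frame. The triple product formula gives $g(z\pm\delta)={\rm const}\cdot\theta_4(z)g(z)^2$. Hence $G(X\pm\delta a)$ is $w_a(X)$ times a factor that is constant on the frame, and (\ref{ORG}) follows from the same equation with $w_a(X)T(X\pm\delta a)$ in place of $\tau(X\pm\delta a)$. By (\ref{three}), it is enough to find $F\in\Theta$ such that
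\begin{equation}
w_a(X)\,T(X\pm\delta a)=F\bigl((a|X)\bigr) \label{crit}
\end{equation}
for the three vectors concerned. All our equations are identities between entire functions of $u$, so we may take $u$ generic.

\begin{prop}\label{std}
For $X\in D$ with generic $u$, there is $F\in\Theta$ such that (\ref{crit}) holds for all eight coordinate vectors $a$. Moreover, (\ref{Toda}) holds.
\end{prop}

The proof uses a Casorati determinant with known zeros, an idea taken from the Pad\'e method \cite{NTY}. Fix $m$ and write $Y=Y_m$. For any set $Y'$ of nodes, let $U[Y']$ be the corresponding expression (\ref{U}). Put
\[
\Psi(z)=\sum_{I\subset Y}d_I\prod_{y\in Y}\br{z,y^I},\qquad
\Psi_0(z)=\prod_{y\in Y}\br{z,y},\qquad
\Lambda_y=A_y\Psi(y)-B_y\Psi(\bar y).
\]

\begin{lem}\label{Psi}
\begin{enumerate}
\item[(i)] $\Lambda_y=0$ for $y\in Y$, and $\Lambda_y=\Psi_0(y)\,U[Y\cup\{y\}]$ for a new node $y$.
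\item[(ii)] $\bigl(\Psi(\bar y),\Psi(y)\bigr)=\Psi_0(\bar y)\,U[Y\setminus\{y\}]\cdot(A_y,B_y)$ for $y\in Y$.
\item[(iii)] $\Psi(\omega_i)=\Psi_0(\omega_i)\,U^*$, where $U^*$ is $U_m$ with $B_y$ replaced by $-B_y$ for all nodes in $\omega_i+\Z\hd$.
\item[(iv)] $\Psi(\hd\pm u_k)=U_m(u\pm\delta e_k)\prod_{y\in Y}[y-\hd\pm u_k]$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Up to the denominator of (\ref{U}), $\Psi(z)$ is the determinant of size $N+1$ with one row for each node, formed as in (\ref{U}), and with last row $(\{z\}^{N-l}[z]^l)_{0\le l\le N}$. Passing to $\Lambda_y$ replaces the last row by the row of $y$.

(ii) Only the sets $I$ with $y\notin I$ contribute to $\Psi(\bar y)$. By (\ref{add}), the product $\br{y,z}\br{\bar y,z}$ equals $[z\pm y]$ up to a fixed sign. It is therefore unchanged when a node $z$ is replaced by $\bar z$. So the factors involving $y$ and $\bar y$ do not depend on $I$, and their product is $A_y\Psi_0(\bar y)$. This gives $\Psi(\bar y)$, and $\Psi(y)$ follows from (i).

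(iii) We have $\br{0,z}=-[z]$ and $\br{\omega,z}=\{z\}$. The first function is odd about $0$ and even about $\omega$. The second is even about $0$ and odd about $\omega$.

(iv) Let $s$ be $1$ or $-1$, and put $z=\hd+su_k$. The products (\ref{weights}) telescope under $u\mapsto u+s\delta e_k$. Together with (\ref{add}), this gives
\[
A_y(u)\br{z,y}=A_y(u+s\delta e_k)\,[z-y],\qquad B_y(u)\br{z,\bar y}=B_y(u+s\delta e_k)\,[z-y].
\]
Hence $\Psi(z)=U_m(u+s\delta e_k)\prod_y[z-y]$. Now multiply the two cases.
\end{proof}

\begin{proof}[Proof of Proposition \ref{std}]
Consider the even, $\pi$-periodic entire functions
\begin{align*}
W(z)&=A(\pm z)\,\Psi(\hd\pm z)-B(\pm z)\,\Psi(-\hd\pm z),\\
E(z)&=\theta_4(0)\,\theta_4(2z)\prod_{y\in Y}[y-\hd\pm z].
\end{align*}
By (\ref{shift}), we have $\Psi(z+\eta)=\mu(z)^{2N}\Psi(-z)$. The same shift interchanges $A(\pm z)$ and $B(\pm z)$, up to the factor $\mu(z)^8$. Thus
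\begin{equation}
W(z+\eta)=-\mu(z)^{4N+8}W(z),\qquad E(z+\eta)=-\mu(z)^{4N+4}E(z). \label{quasi}
\end{equation}

Let $z=\omega_i+r\delta$ with $0\le r\le|m_i|$ and $r-m_i\in\Z$. Put $y_+=z+\hd$ and $y_-=z-\hd$, and let bars denote reflection about $\omega_i$. Let $\sigma$ be the common sign by which $\Psi$ and $\Psi_0$ are multiplied under translation by $2\omega_i$. Then
\[
\sigma W(z)=A(\pm z)\Psi(y_+)\Psi(\bar y_-)-B(\pm z)\Psi(\bar y_+)\Psi(y_-).
\]
For $r>0$ we have $A_{y_+}=A(\pm z)A_{y_-}$ and $B_{y_+}=B(\pm z)B_{y_-}$, where $A_{\omega_i}=B_{\omega_i}=1$. Lemma \ref{Psi}(ii),(iii) therefore gives
\begin{equation}
\sigma W(z)=
\begin{cases}
\Psi_0(\bar y_-)\,U[Y\setminus\{y_-\}]\,\Lambda_{y_+},& r\ge1,\\
\Psi_0(\bar y_-)\,U^*\,\Lambda_{y_+},& r=\hf,\\
\Lambda_{y_+}|_{\varepsilon_i=1}\cdot\Lambda_{y_+}|_{\varepsilon_i=-1},& r=0.
\end{cases}\label{Wval}
\end{equation}
In the last line only the sign in $B_{y_+}$ is varied, and $\Psi$ is kept fixed.

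We claim that $F_0=W/E$ is entire. Modulo $\Omega$, the zeros of $\theta_4(2z)$ are $-\eta/2$ and $\omega-\eta/2$. At these points $\mu^4=1$ and $z+\eta\equiv-z$ modulo $\pi$, so (\ref{quasi}) forces $W=0$. If $r<|m_i|$, then $y_+\in Y$, and $W(z)=0$ by (\ref{Wval}) and Lemma \ref{Psi}(i). Hence $W$ vanishes at $y-\hd$ and $\hd-y$ for every node $y$. These zeros of $E$ are simple, except for a double zero when $y-\hd=\omega_i$. In that case $W$ has a double zero too, being even about $\omega_i$. This proves the claim, and $F_0\in\Theta$ by (\ref{quasi}).

Since $B(-u_k)=0$, Lemma \ref{Psi}(iv) gives
\begin{equation}
F_0(u_k)=\prod_{k'\ne k}\theta_4(u_k\pm u_{k'})\;U_m(u\pm\delta e_k). \label{Fu}
\end{equation}

Now take $r=|m_i|$, so that $F_0(z)=F_0(\ell_i)$. We compare (\ref{Wval}) with the layers $m+e_i$ and $m-e_i$.
\begin{itemize}
\item If $r\ge1$, they are obtained by adding the node $y_+$ and by removing the node $y_-$.
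\item If $r=\hf$, one is obtained by adding $y_+$ and the other by reversing the sign of $m_i$. All nodes of $Y$ in $\omega_i+\Z\hd$ then have odd $j$, so the reversal turns $U_m$ into $U^*$.
\item If $r=0$, both are obtained by adding $y_+$, with the two values of $\varepsilon_i$. This sign does not affect the old nodes.
\end{itemize}
In each case (\ref{Wval}) and Lemma \ref{Psi}(i) give $W(z)=\Psi_0(\hd\pm z)\,U_{m+e_i}U_{m-e_i}$. By (\ref{add}),
\[
\frac{\Psi_0(\hd\pm z)}{\prod_y[y-\hd\pm z]}
=\prod_{y\in Y}\frac{\theta_4(y+\hd\pm z)}{\theta_4(y-\hd\pm z)}
=\frac{\prod_{k=1}^4\theta_4(\ell_k\pm z)}{\theta_4(z)^2\,\theta_4(\hd\pm z)\,\theta_3(z)^2\,\theta_3(\hd\pm z)},
\]
where the product has telescoped along each staircase. The factor with $k=i$ is $\theta_4(0)\theta_4(2z)$. Hence
\begin{equation}
F_0(\ell_i)=\frac{\prod_{k\ne i}\theta_4(\ell_i\pm\ell_k)}{h_{J-1}h_J^2h_{J+1}}\,U_{m+e_i}U_{m-e_i}. \label{Fl}
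\end{equation}
The definition of $C_m$ gives $C_{m+e_i}C_{m-e_i}=h_{J-1}h_J^2h_{J+1}C_m^2$ for all $J\ge0$. So (\ref{Fu}) and (\ref{Fl}) are (\ref{crit}) with $F=F_0/C_m^2$. Finally, (\ref{Toda}) is (\ref{three}) for $F_0$ at $\ell_i,u_3,u_4$.
\end{proof}

We turn to the lowest layers. Let $M_d$ be the set of $m\in M$ with $(m|m)=d+\hf$. The set $M_0$ consists of the eight vectors $(\pm\hf,0,\pm\hf,0)$ and $(0,\pm\hf,0,\pm\hf)$, and $T=1$ on these layers. Let $M_2'$ be the set of the vectors $(1,\pm\hf,1,\pm\hf)$ and $(\pm\hf,1,\pm\hf,1)$.

\begin{lem}\label{low}
\begin{enumerate}
\item[(i)] Let $X=(u,\ell^0)$ and $a=\hf(\beta,\beta')$, where $\beta$ is a root of $D_4$ and $\beta'\in2M_0$. Then (\ref{crit}) holds with $F(z)=\theta_3(0)\theta_3(2z)$.
\item[(ii)] Every point of a layer in $M_1$ is a vertex of an equation (\ref{ORG}) which $\tau$ satisfies, and whose other five vertices lie in layers in $M_0$.
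\item[(iii)] The same holds for $M_2'$, with the other five vertices in layers in $M_0\cup M_1$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The number $(\beta'|\ell^0)$ is $\omega$ or $-\omega$. Hence $w_a=\theta_3(0)\theta_4((\beta|u))=\theta_3(0)\theta_3(2(a|X))$.

(ii) Let $m\in M_1$. Name the indices $i,i',k,k'$ so that $|m_i|=1$, $m_k=0$, $\omega_{i'}=\omega_i$ and $\omega_{k'}=\omega_k$. Then $U_m=A(\omega_i)+\varepsilon_iB(\omega_i)$ and $C_m=h_0h_1$. The vector $s=2m-m_ie_i$ has $s_k=0$, its other entries are signs, and $\varepsilon_i=s_is_{i'}$. Take
\[
X=(u,\ell^0+\hd s_ie_i),\qquad b=\hf(e_1,s),\qquad a_r=\hf(r,s_{k'}e_k),
\]
where $r=(0,r_2,r_3,r_4)$ runs over the four sign vectors with $r_2r_3r_4=\varepsilon_i$. These five vectors are orthogonal and lie in one frame. The point $X+\delta b$ is an arbitrary point of the layer $m$, while $X-\delta b$ and the vertices of the $a_r$ lie in layers in $M_0$. Put
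\[
F(z)=U_m\bigl(2z-(s|\ell^0),u_2,u_3,u_4\bigr)/\theta_4(0).
\]
This is a linear combination of $\theta_2(2z)$ and $\theta_3(2z)$, so it belongs to $\Theta$. We have $w_b=\theta_3(0)h_1$ and $2(b|X)=u_1+\hd+(s|\ell^0)$. Hence (\ref{crit}) holds for $b$.

For $a_r$, put $z_l=r_l(u_l+\omega_i)$ for $l=2,3,4$. Since $r_2+r_3+r_4\equiv1-s_i-s_{i'}$ modulo $4$, we have
\[
2(a_r|X)-(s|\ell^0)+\omega_i\equiv z_2+z_3+z_4\pmod{2\pi}.
\]
Thus (\ref{crit}) for $a_r$ reads
\[
\theta_4(0)\theta_4(z_2+z_3)\theta_4(z_2+z_4)\theta_4(z_3+z_4)
=\sum_{j=1,4}\theta_j(z_2+z_3+z_4)\theta_j(z_2)\theta_j(z_3)\theta_j(z_4).
\]
This is a case of Jacobi's fundamental formulas \cite[\S21.22]{WW}.

(iii) Exchanging $\ell_1\leftrightarrow\ell_2$ and $\ell_3\leftrightarrow\ell_4$ together preserves $P$, $D$ and $\tau$. So we may take $m=(1,s/2,1,s'/2)$ with signs $s,s'$. Let $X=(u;\hd,0,\omega+\hd,\omega)$, and take the vectors with zero $u$-part
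\[
a=\hf(0;1,s,1,s'),\qquad b=\hf(0;1,s,-1,-s'),\qquad c=\hf(0;1,-s,-1,s').
\]
The point $X+\delta a$ lies in the layer $m$, the point $X-\delta a$ in a layer in $M_0$, and the other four vertices in layers in $M_1$. We have $w_a:w_b:w_c=\theta_3(\delta):\theta_3(0):\theta_3(0)$ and $C_m=(h_0h_1)^2$. The three coefficients in (\ref{ORG}) are $s'$, $-s'\{\hd\}^2$ and $-s'[\hd]^2$. With $K_s=A(0)+sB(0)$ and $K'_s=A(\omega)+sB(\omega)$, the equation becomes
\[
\frac{\theta_3(\delta)}{\theta_3(0)}\,U_m=\{\hd\}^2K_sK'_{s'}+[\hd]^2K_{-s}K'_{-s'}
=\begin{vmatrix}\{\hd\}K_s&[\hd]K_{-s}\\[2pt]-[\hd]K'_{-s'}&\{\hd\}K'_{s'}\end{vmatrix}.
\]
This is the definition (\ref{U}), because the nodes are $\hd$ and $\omega+\hd$, and $\br{\omega+\hd,\hd}=\theta_3(\delta)/\theta_3(0)$.
\end{proof}

The next lemma is essentially the construction of lattice $\tau$-functions from point configurations \cite{KMNOY2,Noumi}. Our parameters are not generic, so we prove it under the exact hypothesis that we need.

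\begin{lem}\label{ext}
Let $a_1,\dots,a_8$ be orthonormal vectors of a frame with $\phi=\hf\sum a_k\in P$. For $X\in\C^8$ put
\[
O=X+\delta a_1+\delta P,\qquad X'=X+\hd\phi,\qquad a_k'=a_k-\hf\phi.
\]
Assume that $(\alpha|Z)\notin\Omega$ for all roots $\alpha$ of $P$ and all $Z\in O$. Then for any $F,F'\in\Theta$ and $t_1,\dots,t_8\in\C^\times$ there is a solution $\tilde\tau$ of all the equations (\ref{ORG}) on $O$ with
\[
\tilde\tau(X+\delta a_k)=t_k,\qquad \tilde\tau(X\pm\delta a_k)=F\bigl((a_k|X)\bigr),\qquad \tilde\tau(X'\pm\delta a'_k)=F'\bigl((a'_k|X')\bigr).
\]
\end{lem}
\begin{proof}
\emph{The lattice.} Consider the lattice with basis $H_1,H_2,E_1,\dots,E_8$, whose only nonzero products are $H_1\cdot H_2=1$ and $E_k^2=-1$. Put $\kappa=2H_1+2H_2-\sum E_k$. Define linear maps $\varpi$ and $\chi$ by
\[
\varpi H_1=0,\quad \varpi H_2=\phi,\quad \varpi E_k=a_k,\qquad \chi(L)=(\varpi L|X)+\hd\,L\cdot H_1.
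\]
Then $\varpi\kappa=0$ and $\chi(\kappa)=\delta$. One checks on the basis that
\begin{equation}
(\varpi L|\varpi L')=-L\cdot L'+\hf(L\cdot H_1)(L'\cdot\kappa)+\hf(L\cdot\kappa)(L'\cdot H_1). \label{form}
\end{equation}
The map $\varpi$ sends $\kappa^\perp$ onto $P$, with kernel $\Z\kappa$. If $\alpha\in\kappa^\perp$ and $\alpha^2=-2$, then $\varpi\alpha$ is a root, and by (\ref{form}) its set of values on $O$ is $\chi(\alpha)+\Z\delta$. Hence $\chi(\alpha)\notin\Omega$.

Call $L$ \emph{exceptional} if $L\cdot\kappa=1$ and $L^2=-1$. Each class modulo $\Z\kappa$ with $L\cdot\kappa=1$ contains exactly one exceptional element. So $L\mapsto Z_L=X+\delta\varpi L$ is a bijection from the exceptional classes onto $O$. By (\ref{form}),
\[
2\delta\chi(L)=(Z_L|Z_L)-(X|X)-\delta^2.
\]
Suppose that $Z_L=Z+\delta a$ and $Z_{L'}=Z-\delta a$ for a unit vector $a$. Then $L\cdot L'=1$ and $\chi(L)-\chi(L')=2(a|Z)$. The class $f=L+L'$ satisfies $f^2=0$, $f\cdot\kappa=2$ and $\delta\varpi f=2(Z-X)$. These conditions determine $f$, so it depends only on the centre $Z$.

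\emph{The surface.} For $j=1,2$, let $\Theta_j$ be the space of the functions $\varphi(t-\hf\chi(H_j))$ with $\varphi\in\Theta$. It defines a double cover $\C/\Omega\to\mathbb P^1$ with involution $t\mapsto\chi(H_j)-t$. Since $\chi(H_1-H_2)\notin\Omega$, the two covers embed $\C/\Omega$ in $\mathbb P^1\times\mathbb P^1$ as a curve of bidegree $(2,2)$. Blow up its eight distinct points $t=\chi(E_k)$. Our lattice is the Picard lattice of the resulting surface. The proper transform $\mathcal C$ of the curve has the anticanonical class $\kappa$, which is therefore nef.

A section of $L=d_1H_1+d_2H_2-\sum n_kE_k$ is an element $s\in{\rm Sym}^{d_1}\Theta_1\otimes{\rm Sym}^{d_2}\Theta_2$ with multiplicity at least $n_k$ at the $k$-th point. Its restriction to $\mathcal C$ is the entire function $s(t)\prod_k[t-\chi(E_k)]^{-n_k}$. With $d=L\cdot\kappa$, this function has the multipliers $(-1)^d$ and $(-\mu(t)^2)^de^{2\ii\chi(L)}$ under the periods $\pi$ and $\eta$.

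An irreducible curve $\Gamma\ne\mathcal C$ with $\Gamma\cdot\kappa=0$ would thus have $\chi(\Gamma)\in\Omega$. By adjunction and (\ref{form}), either $\Gamma^2=-2$ or $\Gamma$ is a positive multiple of $\kappa$. Both cases are excluded, so there is no such curve.

By the Riemann--Roch theorem an exceptional class $L$ is effective. Any divisor in it is then $\Gamma+n\mathcal C$, with $\Gamma$ irreducible and $\Gamma\cdot\kappa=1$. Adjunction gives $\Gamma^2\ge-1$, so $-1=\Gamma^2+2n$ forces $n=0$. Hence $L$ is the class of an irreducible curve, and it has a unique section $s_L$ that restricts to $[t-\chi(L)]$.

For $f=L+L'$ as above, $f\cdot L=f\cdot L'=0$, so $f$ is nef. Since $f\cdot(f-\kappa)<0$, the class $f-\kappa$ is not effective. Thus a section of $f$ is determined by its restriction to $\mathcal C$. The restriction of $s_Ls_{L'}$ is $[t-\hf\chi(f)\pm(a|Z)]$. By (\ref{three}), the assignment $Z_L\mapsto s_L$ satisfies every equation (\ref{ORG}).

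\emph{The values.} By (\ref{add}), there are linear forms on $\Theta_1$ and $\Theta_2$ that send $[t-\hf\chi(H_j)\pm z]$ to $F(z)$ and $F'(z)$ respectively. Evaluate each section $s$ at these forms and multiply by $\prod t_k^{-n_k}$. This operation is linear and multiplicative, so it turns $Z_L\mapsto s_L$ into a solution $\tilde\tau$. The required values follow from $X'+\delta a'_k=X+\delta a_k$ and
\[
s_{E_k}=1,\qquad s_{H_1-E_k}=[t\pm(a_k|X)],\qquad s_{H_2-E_k}=[t-\hf\chi(H_2)\pm(a'_k|X')].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It is enough to prove (\ref{ORG}) on an orbit $O\subset D$ of $\delta P$ with generic $u$. Outside countably many proper analytic subsets, $\tau$ has no zeros on $O$, and no root with nonzero $u$-part takes a value in $\Omega$ on $O$. The remaining roots take values in $\Z\omega+(\Z+\hf)\delta$ or in $\omega+\Z\pi+\Z\delta$, and neither set meets $\Omega$. So $O$ satisfies the hypothesis of Lemma \ref{ext}, and all coefficients in (\ref{ORG}) are nonzero. This gives the following rule: if $\tau$ and another function satisfy one of the equations and agree at five of its vertices, then they agree at the sixth.

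Call $X=(u,\ell^0)$ a \emph{special centre} if $X+\delta a\in O$ for some unit vector $a\in\hf P$. Special centres exist, because $O$ meets the layers in $M_0$. The vectors $a$ with this property form a frame. Their $\ell$-parts lie in $M$ and have norm at most $1$, so they lie in $M_0$. Hence they have the form $\hf(\beta,\beta')$ of Lemma \ref{low}(i). Since $(0,\beta')\in P$, the frame is
\[
\{\hf(\pm\beta_k,\pm\beta_k'):\ k=1,\dots,4\},
\]
where the $\beta_k$ are orthogonal roots of $D_4$ and $\{\pm\hf\beta'_k\}=M_0$.

Each of the other sixteen roots of $D_4$ can be written as $\gamma=\hf\sum\beta_k$, after changing the signs of some $\beta_k$. We identify $\gamma$ with $(\gamma,0)\in P$. It is the half-sum of the eight vectors $a=\hf(\beta_k,\pm\beta'_k)$. The point $X_\gamma=X+\hd\gamma$ is again a special centre, and we call it a \emph{neighbour} of $X$. Its pairs of opposite vertices are $X+\delta a$ and $X+\delta(\gamma-a)$, for these eight $a$. The roots attached to $X_\gamma$ are the $\beta_k-\gamma$. Hence both $X$ and $X+\delta\gamma$ are neighbours of $X_\gamma$.

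Fix one such pair $X$, $X_\gamma$. By Lemmas \ref{low}(i) and \ref{ext}, there is a solution $\tilde\tau$ of the whole system on $O$ that agrees with $\tau$ at all vertices of $X$ and $X_\gamma$. We show that $\tilde\tau=\tau$.

Call a special centre \emph{good} if $\tilde\tau=\tau$ at its sixteen vertices. We claim that if a good centre $X$ has one good neighbour $X_\gamma$, then all its neighbours are good. It suffices to change one sign, say to pass to $\gamma'=\gamma-\beta_1$. Each pair of opposite vertices of $X_{\gamma'}$ contains a vertex of $X$. For the two vectors $a=\hf(-\beta_1,\pm\beta_1')$, the opposite point is a vertex of $X_\gamma$, because $\gamma'-a=\gamma-\hf(\beta_1,\pm\beta'_1)$. So the two functions agree on two full pairs and on one point of every other pair. By Lemma \ref{low}(i) and the rule, $X_{\gamma'}$ is good. This proves the claim.

Applying the claim twice, we find that $X+\delta\gamma$ is good and has a good neighbour, for each of the sixteen roots $\gamma$. This centre has the same frame as $X$, so the argument can be repeated. The sixteen roots generate the root lattice $Q$ of $D_4$. Hence all centres in $X+\delta Q$ are good. Now $X$ has a vertex in each layer in $M_0$, and two points of $O$ in the same layer differ by an element of $\delta Q$. Thus $\tilde\tau=\tau$ at all points of $O$ in the layers in $M_0$.

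By Lemma \ref{low}(ii),(iii) and the rule, the equality extends to the layers in $M_1$ and $M_2'$. The set $M$ consists of two cosets of $\Z^4$, and we have now covered a unit cube in each of them:
\[
\{0,1\}\times\{\pm\hf\}\times\{0,1\}\times\{\pm\hf\},\qquad
\{\pm\hf\}\times\{0,1\}\times\{\pm\hf\}\times\{0,1\}.
\]
Proposition \ref{std} gives the equation for the vectors $(0,e_i)$, $(e_3,0)$, $(e_4,0)$. By the rule, equality on two adjacent layers $m$ and $m+e_i$ extends to all layers in $m+\Z e_i$. Taking $i=1,2,3,4$ in turn, we obtain $\tilde\tau=\tau$ on $O$. Hence $\tau$ satisfies all the equations (\ref{ORG}). The recurrence (\ref{Toda}) was proved in Proposition \ref{std}.
\end{proof}

\section{Degeneration to the Umemura polynomials for P$_{\rm III}$}

We now derive (\ref{KMdet}) from Theorem \ref{main}, by letting first $q\to0$ and then $\delta\to0$.

Put $u=(v_1+\eta,v_2,v_3+\eta,v_4)$ and $\nu(z)=-\mu(v_1+z)\mu(v_3+z)$. As $q\to0$, with $\rho^2=2q^{1/4}$, we have $\theta_1(z)\sim\rho\sin z$, $\theta_2(z)\sim\rho\cos z$ and $\theta_3,\theta_4\sim1/\rho$. By (\ref{shift}),
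\begin{equation}
\begin{gathered}
{}[z]\to\sin z,\qquad \{z\}\to\cos z,\\
\frac{A(z)}{\nu(z)}\to\sin(v_1+z)\sin(v_3+z),\qquad
\frac{B(z)}{\nu(z)}\to\sin(v_2+z)\sin(v_4+z).
\end{gathered}\label{trig}
\end{equation}
Divide the row of each node in (\ref{U}) by $\nu(\omega_i)^j$. Then $U_m$ tends to the function $V_m(v)$ given by (\ref{weights}) and (\ref{U}) with the limits (\ref{trig}) in place of $[z]$, $\{z\}$, $A$ and $B$.

After this normalization, the coefficients of the three terms of (\ref{Toda}) share the leading factor $\rho^2\nu(0)^2\mu(v_3)^4\sin(v_3\pm v_4)$. Cancelling it, we obtain
\begin{equation}
\begin{split}
V_{m+e_i}V_{m-e_i}&=\sin(\ell_i\pm v_4)\sin(v_2\pm v_3)\,V_m(v\pm\delta e_3)\\
&\quad-\sin(\ell_i\pm v_3)\sin(v_1\pm v_4)\,V_m(v\pm\delta e_4).
\end{split}\label{qToda}
\end{equation}

Next take $m=(0,N+\hf,0,\hf)$ with $N\ge-1$. The nodes are $y=j\delta$ for $1\le j\le N$. Since $\sin(v\pm t)=\sin^2v-\sin^2t$, the function $V_m$ is a polynomial in the $\sin^2v_k$. Put
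\begin{equation}
\sin^2v_1=\hf+n\delta,\quad \sin^2v_2=\hf,\quad \cos^2v_3=2\delta\tilde x,\quad \cos^2v_4=2\delta x, \label{scale}
\end{equation}
and define $\hat S_N(x,\tilde x,\delta)=\delta^{-N(N+1)/2}V_m$.

\begin{prop}\label{limit}
The function $\hat S_N$ is holomorphic at $\delta=0$. Its value there is the right-hand side of (\ref{KMdet}), with $x$ replaced by $x-\tilde x$.
\end{prop}
\begin{proof}
For the node $y=j\delta$ we have
\[
\log\frac{A_y}{B_y}=\delta\sum_{r=1/2}^{j-1/2}f(r\delta,\delta),\qquad
f(t,0)=\frac{2n}{\cos2t}+\frac{2(x-\tilde x)}{\cos^2t},
\]
where $f(t,\delta)$ is holomorphic near the origin and even in $t$. The sum $\sum_{r=1/2}^{j-1/2}r^{2k}$ is an odd polynomial in $j$ with leading term $j^{2k+1}/(2k+1)$. Put $\lambda_j=\tan j\delta$. It follows that $\log(A_y/B_y)=2\xi(\lambda_j,\delta)$ for a formal power series $\xi(\lambda,\delta)$ that is odd in $\lambda$ and independent of $j$. Integrating $f(t,0)$ gives
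\begin{equation}
e^{\xi(\lambda,0)}=(1+\lambda)^ne^{(x-\tilde x)\lambda}\,(1-\lambda^2)^{-n/2}. \label{xi}
\end{equation}
Write $e^{\xi(\lambda,\delta)}=\sum\tilde p_k\lambda^k$. Removing the cosines from the rows of (\ref{U}), we get
\begin{gather*}
V_m=\frac{\det\bigl(A_y\lambda_j^l-B_y(-\lambda_j)^l\bigr)}{\prod_{j<j'}(\lambda_{j'}-\lambda_j)},\\
A_y\lambda_j^l-B_y(-\lambda_j)^l=2\sqrt{A_yB_y}\,\sum_{k\ge1}\tilde p_{2k-1-l}\,\lambda_j^{2k-1}.
\end{gather*}
Here $\sqrt{A_yB_y}=2^{-j}+O(\delta)$. In the Cauchy--Binet expansion, the lowest power of $\delta$ comes from $k=1,\dots,N$. Hence
\[
V_m=\Bigl(\frac\delta2\Bigr)^{N(N+1)/2}\prod_{1\le j\le j'\le N}(j+j')\,\Bigl(\det(\tilde p_{2k-1-l})\big|_{\delta=0}+O(\delta)\Bigr).
\]
The product equals $\prod_j(2j)!/j!=2^{N(N+1)/2}c_N$. The last factor in (\ref{xi}) is even in $\lambda$, so it only adds multiples of earlier rows to later ones and can be dropped.
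\end{proof}

It remains to take the limit of (\ref{qToda}) with $i=2$, $N\ge0$ and $\tilde x=0$. Write $S=\hat S_N(x,0,\delta)$. By (\ref{scale}), the two coefficients are
\[
\hf-x\delta+O(\delta^2)\qquad\text{and}\qquad\hf-(n+2x)\delta+O(\delta^2).
\]
Both shifts of $v_3$ move $\tilde x$ to $\hd+O(\delta^3)$. The two shifts of $v_4$ move $x$ to the two points $x+\hd\pm\sqrt{2\delta x}+O(\delta^{3/2})$. By Proposition \ref{limit}, $\partial_{\tilde x}\hat S_N=-\partial_x\hat S_N$ at $\delta=0$. Dividing (\ref{qToda}) by $\delta^{N(N+1)}$, we find
\begin{align*}
\delta\,\hat S_{N+1}\hat S_{N-1}
&=(\hf-x\delta)(S^2-\delta SS')\\
&\quad-\bigl(\hf-(n+2x)\delta\bigr)\bigl(S^2+\delta SS'+2\delta x(SS''-S'^{\,2})\bigr)+o(\delta)\\
&=\delta\bigl((x+n)S^2-SS'-x(SS''-S'^{\,2})\bigr)+o(\delta).
\end{align*}
So the determinants in (\ref{KMdet}) satisfy (\ref{Toda3}), with $\hat S_{-1}=\hat S_0=1$. This is the theorem of Kajiwara and Masuda.

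The proof of Proposition \ref{limit} also applies to two staircases. Take $m=(0,N+\hf,0,N'+\hf)$ with $N,N'\ge0$, and replace (\ref{scale}) by
\[
\cot v_2=-1,\qquad \cot v_4=x,\qquad v_1=v_2+(c-d)\delta,\qquad v_3=v_4-c\delta.
\]
The nodes $j\delta$ give the rows $(p_{2k-1-l})_l$, where now $\sum p_k\lambda^k=(1-\lambda)^{c-d}(1+x\lambda)^{-c}$. For the nodes $\omega+j\delta$ we use the variable $-\tan j\delta$. They give rows of the same form, with $x$ replaced by $1/x$ and the columns in reverse order. Up to a nonzero factor independent of $c$ and $d$, the leading coefficient of $V_m$ as $\delta\to0$ is therefore the determinant $R_{N',N}(x;c,d)$ of \cite[Definition 2.1]{Masuda}, which gives the algebraic solutions of P$_{\rm VI}$ studied there.

\section{Concluding remarks}

We have obtained a determinant formula of Umemura type for the elliptic Painlev\'e equation. It holds on the whole $E_8$ lattice, and its limits include the determinants for P$_{\rm III}$ and P$_{\rm VI}$. For generic $u$ no root takes a value in $\Omega$, so these solutions lie off the hyperplanes that carry the hypergeometric $\tau$-functions of \cite{Noumi}. The infinite products in $G$ cancel from the ratios $\tau(X\pm\delta a)/\tau(X\pm\delta b)$, which are therefore finite expressions in theta functions.

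The symmetry behind the solution can be seen in Lemma \ref{low}(i). At a special centre the eight blown-up points form four pairs that differ by the half period $\omega$, and the function $\theta_3(2z)$ is invariant under the same translation. This translation plays the role of the diagram automorphism in the differential case. It is natural to ask whether a translation of order three leads to an elliptic analogue of the Okamoto polynomials and of the solutions in \cite{TsE6}.

We have not classified the solutions of this kind. In Section 4 we followed only the determinant and the recurrence (\ref{Toda}) through the limits. It would be useful to carry the whole system through the other degenerations in Sakai's table, in particular to the equations of type $E_7^{(1)}$.

\end{document}
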